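\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\br}{\mathbf r}
\newcommand{\one}{\mathbf 1}

\title{The sharp width of the resonance bifurcated from a Dirac point in a waveguide without band gap opening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a periodic waveguide be perturbed by $\pm\eps w$ on the two sides of an interface. For a reflection-symmetric waveguide whose Dirac energy is crossed transversally at two further quasi-momenta, Qiu and Zhang proved that the Dirac point bifurcates into either a resonance or an embedded eigenvalue. We decide between these alternatives and remove the symmetry and transversality assumptions. At any positive energy that is not a flat band, and for an open dense set of $w$, we count the bifurcated poles of the resolvent. When a Dirac point gives the only pole and no gap opens, its imaginary part is $-(\gamma+o(1))\eps^{2+1/m}$. Here $m$ is the highest order of contact of a radiating band with the Dirac energy, and $\gamma$ is explicit and generically positive. Special perturbations give exponentially localized modes in every waveguide with such a Dirac point. In the setting of Qiu and Zhang, the generic width has order $\eps^3$, and the embedded eigenvalues occur on manifolds of codimension two.
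\end{abstract}

\section{Introduction}
Opposite perturbations of a periodic medium on the two sides of an interface can turn a Dirac point into a localized mode. The mechanism goes back to Jackiw and Rebbi \cite{JR}. It has been justified for slowly varying domain walls \cite{FLW1,FLW2,DW} and for sharp interfaces \cite{QLXZ,LLQZ}, and recent work treats double Dirac cones \cite{AQ} and spectral flow \cite{LLZ}. These results concern the case in which the spectral no-fold condition holds, so that the two perturbed media have a common band gap.

Without that condition the mode is conjectured to become a resonance \cite{FLW2,DW}. The closest earlier result is due to Qiu and Zhang \cite[Theorem 1.8]{QZ}. They consider a reflection-symmetric waveguide in which the Dirac energy $\lambda_*$ is also attained, with nonzero slope, at two quasi-momenta $\pm q_*$. They construct an outgoing mode at an energy $\lambda^\star=\lambda_*+o(\eps)$ with $\Im\lambda^\star\le0$. Their criterion for strict inequality involves the unknown mode. It does not give the size of $\Im\lambda^\star$, nor show that either alternative occurs.

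We prove three results. Theorem \ref{thm:count} counts the bifurcated poles without symmetry, allowing any number of bands to meet $\lambda_*$ with any multiplicity and order of contact. Theorem \ref{thm:width} gives the leading term of $\Im\lambda^\star$ in terms of unperturbed Bloch modes. Theorem \ref{thm:both} shows that the conjectured resonance appears for generic perturbations, but not for all. The width formula is a form of the Fermi golden rule; fractional powers in this rule are known for eigenvalues at thresholds \cite{JN}. Finite codimension is known for the persistence of a given embedded eigenvalue \cite{AHM,JMT,YL}. In our problem there is no unperturbed eigenvalue, and the perturbation does not decay.

Section 1.1 states the results and Section 1.2 describes the method. Section 2 treats the unperturbed waveguide. Section 3 reduces the joint structure to two matrices and finds their asymptotics. The theorems are proved in Section 4, and the technical lemmas in the Appendix.

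\subsection{Problem setup and main results}
Let $\Omega\subset\R^2$ be connected and open, with $C^2$ boundary, bounded in $x_2$, and invariant under translation by $e_1=(1,0)$. Its cell is $Y=\Omega\cap\{0<x_1<1\}$. Let $\cW$ be the space of real $e_1$-periodic functions in $L^\infty(\Omega)$; we call its elements \emph{profiles}. Let $\rho=n^2\in\cW$ have a positive lower bound. We consider $\cL=-\rho^{-1}\Delta$ with the Neumann condition, and its Floquet--Bloch components $\cL(p)$.

\begin{assumption}\label{as:flat}
$\lambda_*>0$, and $\lambda_*\notin\sigma(\cL(p))$ for some $p\in\R$.
\end{assumption}

Locally, the eigenvalues of $\cL(p)$ form analytic branches with analytic eigenfunctions, orthonormal in $L^2(Y;\rho\,dx)$ \cite[Chapter VII]{Kato}. Finitely many germs of these branches meet $\lambda_*$, and none of them is constant (Section 2.1). We list them with multiplicity as
\[
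\mu_j(p)=\lambda_*+c_j(p-q_j)^{m_j}+O(|p-q_j|^{m_j+1}),\qquad c_j\ne0,\quad q_j\in(-\pi,\pi].
\]
We call $m_j$ the \emph{order} of the branch. The eigenfunctions are $v_j(x;p)$, and $v_j:=v_j(\cdot;q_j)$.

Fix $w\in\cW$. For $\eps>0$ and $w_\pm\in\cW$, the joint structure is the Neumann operator
\begin{equation}\label{eq:joint}
\cL^\star=-\frac1{\rho^\star}\Delta,\qquad \rho^\star=\rho\pm\eps w_\pm\quad\text{for }\pm x_1>0 .
\end{equation}
All asymptotics refer to the limit
\[
\delta:=\eps+\|w_+-w\|_\infty+\|w_--w\|_\infty\to0 .
\]
The structure of \cite{QZ} joins $n_\eps$ to $n_{-\eps}$. With the $C^2$ dependence on $\eps$ understood in $L^\infty$, it has the form \eqref{eq:joint} with $w=2n\,\partial_\eps n_\eps|_{\eps=0}$ and $\delta=O(\eps)$. Negative $\eps$ corresponds to replacing $w$ by $-w$.

A \emph{block} is a pair $(q,k)$ that equals $(q_j,m_j)$ for some $j$. To it we attach two Hermitian matrices, indexed by the branches with $q_j=q$ and $m_j\ge k$:
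\[
(A_{q,k})_{ji}=\lambda_*\int_Yw\,v_i\overline{v_j},\qquad
\widehat C_{q,k}=\operatorname{diag}\big(c_j\one_{m_j=k}\big).
\]
The roots $s$ of $\det(A_{q,k}-s\widehat C_{q,k})$ are the \emph{characteristic numbers} of the block.

\begin{definition}\label{def:nd}
The profile $w$ is \emph{nondegenerate} if every block satisfies:
\begin{itemize}
\item[(N1)] $A_{q,k}$ is invertible if $k\ge2$;
\item[(N2)] $\widehat C_{q,k}$ is definite on $\ker(A_{q,k}-s\widehat C_{q,k})$ for each real characteristic number $s$.
\end{itemize}
In that case $N$ denotes the total number, with multiplicity, of characteristic numbers with $\Im s>0$ in the blocks with $k$ odd. In each kernel in (N2) we choose a basis that is orthonormal for $\widehat C_{q,k}$ or $-\widehat C_{q,k}$. Each basis vector $\hat x$ gives a \emph{channel} $(q,s,v)$ of order $k$, where $v=\sum_j\hat x_jv_j$.
\end{definition}

Call a branch \emph{simple} if no other branch has the same $q_j$, and put $a_j=\lambda_*\int_Yw|v_j|^2$. For a simple branch, nondegeneracy requires nothing if $m_j=1$, and requires $a_j\ne0$ if $m_j\ge2$. Such a branch does not contribute to $N$, and gives the one channel $(q_j,a_j/c_j,|c_j|^{-1/2}v_j)$.

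\begin{theorem}\label{thm:count}
Under Assumption \ref{as:flat}, the nondegenerate profiles are open and dense in $\cW$. For each of them there are $c,\delta_0>0$ with the following property. If $\delta<\delta_0$, then $(\cL^\star-\lambda)^{-1}:L^2_{\rm comp}\to H^1_{\rm loc}$ continues meromorphically from $\Im\lambda>0$ to
\[
\mathcal I_\eps=\{\lambda\in\C:|\lambda-\lambda_*|<c\eps\},
\]
and has exactly $N$ poles there, counted with the multiplicity of Section 4.1. They satisfy $\lambda=\lambda_*+o(\eps)$ and $\Im\lambda\le0$. The real poles are the eigenvalues of $\cL^\star$ in $\mathcal I_\eps$, and their eigenfunctions decay exponentially. A non-real pole carries an outgoing solution of infinite $L^2$ norm.
\end{theorem}

The proof also shows that $\mathcal I_\eps\cap\R$ is a common gap of the two media if there is no channel, and lies in the essential spectrum of $\cL^\star$ otherwise. We now specialize to a Dirac point.

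\begin{assumption}\label{as:dirac}
(1) For some $p_*\in\{0,\pi\}$, exactly two branches pass through $(p_*,\lambda_*)$, where $\lambda_*>0$, and both have order one. By complex conjugation their slopes are $\alpha>0$ and $-\alpha$, and their modes can be taken as $\Phi$ and $\overline\Phi$.

(2) The numbers $t=\lambda_*\int_Yw\Phi^2$ and $d=\lambda_*\int_Yw|\Phi|^2$ satisfy $|t|>|d|$.
\end{assumption}

Part (1) implies Assumption \ref{as:flat}, and part (2) is the condition of \cite[Remark 1.7]{QZ}. The remaining branches are called \emph{folds}. Define
\begin{equation}\label{eq:phi}
\kappa=\frac{\sqrt{|t|^2-d^2}}{\alpha},\qquad
\phi=\sqrt2\,\Re(e^{i\theta}\Phi),\quad\text{where }te^{2i\theta}=-d-i\alpha\kappa .
\end{equation}
The block $(p_*,1)$ has characteristic numbers $\pm i\kappa$, so $N\ge1$. If all folds are simple, then $N=1$.

\begin{theorem}\label{thm:width}
Let Assumption \ref{as:dirac} hold, and let $w$ be nondegenerate with $N=1$. The unique pole satisfies $\lambda^\star=\lambda_*+O(\eps\delta)$. It is real if there is no channel. Otherwise, with $m$ the highest order of a channel,
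\begin{equation}\label{eq:width}
\Im\lambda^\star=-(\gamma+o(1))\,\eps^{2+1/m},\qquad
\gamma=\frac{\kappa\lambda_*^2}{2}\sum_{(q,s,v)}
\frac{\big|\int_Yw\,\phi\,\overline v\,\big|^2}{|s|^{1-1/m}\sin^2\frac{q-p_*}2}.
\end{equation}
The sum runs over the channels of order $m$, and $|s|^0:=1$.
\end{theorem}

Let $\cW_0$ be the space of profiles for which $t=d=0$. Adding such a profile to $w$ does not change $\kappa$ or $\phi$.

\begin{theorem}\label{thm:both}
Let Assumption \ref{as:dirac} hold.
\begin{enumerate}
\item The profiles to which \eqref{eq:width} applies form an open set, and $\gamma>0$ on an open dense subset of it. If the folds are simple, each such $w$ is a limit of profiles in $w+\cW_0$ with $\gamma>0$.
\item With no assumption on the folds, there is a real-analytic curve $\eps\mapsto w_\eps\in w+\cW_0$ such that, for $w_+=w_-=w_\eps$ and every small $\eps>0$, $\cL^\star$ has an eigenvalue $\lambda_*+O(\eps^2)$ with an exponentially decaying eigenfunction.
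\item Suppose there are $J\ge1$ folds, all simple and of order one. Let $w_\pm$ be real-analytic functions of $\eps$, equal to $w$ at $\eps=0$. Then either $\lambda^\star$ is an embedded eigenvalue for all small $\eps>0$, or $\Im\lambda^\star\sim-\gamma'\eps^\ell$ with $\gamma'>0$ and an odd integer $\ell\ge3$. Each such $\ell$ is attained by some curve $w_+=w_-$ in $w+\cW_0$. If $\gamma=0$ at $w$, then for each small $\eps$ the profiles $w_+=w_-$ near $w$ for which $\lambda^\star$ is real form a nonempty real-analytic submanifold of codimension $J$.
\end{enumerate}
If $\Omega$, $\rho$ and $w$ are even in $x_1$, one may replace $\cW_0$ by its subspace of even profiles.
\end{theorem}

\begin{remark}
In \cite{QZ} one has $p_*=0$, $d=0$, $|t|=|t_*|$, and two simple folds of order one at $\pm q_*$. Every profile allowed there is nondegenerate with $N=1$, and the outgoing mode constructed there belongs to our pole. If $\mu_j$ is the branch at $q_*$, we obtain $\lambda^\star=\lambda_*+O(\eps^2)$ and
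\[
\Im\lambda^\star=-\frac{|t_*|\,\lambda_*^2\,\big|\int_Yw\phi\overline{v_j}\big|^2}{\alpha\,|\mu_j'(q_*)|\sin^2(q_*/2)}\,\eps^3+o(\eps^3).
\]
Both alternatives of \cite[Theorem 1.8]{QZ} occur in every such waveguide. Indeed, the structure given by Theorem \ref{thm:both}(2) at $\eps=\eps_1$ belongs to the admissible family $n_\eps^2=\rho+\eps w_{\eps_1}$. We do not claim that a single family $n_\eps$, of class $C^2$ across $\eps=0$, has an embedded eigenvalue for all $\eps$.
\end{remark}

\begin{remark}
For a tangent fold, take $\Omega=\R\times(0,1)$, $\rho=1$ and $\lambda_*=\pi^2$. Then $p_*=\pi$ and $\Phi=e^{i\pi x_1}$. The only fold is $\pi^2+p^2$, with mode $\sqrt2\cos\pi x_2$. For $w=\cos2\pi x_1+\cos\pi x_2+\cos2\pi x_2$ we get $\kappa=\pi/4$, $\phi=\cos\pi x_1+\sin\pi x_1$ and $s=\pi^2/2$. Hence $\Im\lambda^\star\sim-2^{-3/2}\pi^2\eps^{5/2}$.
\end{remark}

Nondegeneracy cannot be omitted from Theorem \ref{thm:count}; see Remark \ref{rem:branch}. When $N>1$ we count the poles but do not determine their widths.

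\subsection{Main idea of proof}
Solutions of small exponential growth form a finite-dimensional space, which persists under small bounded perturbations. This idea comes from the theory of periodic waveguides \cite{NP,FJ} and from spatial center manifolds \cite{Ki}. The two media act on this space through two translation matrices $M_\pm$, and a pole occurs when their outgoing subspaces intersect.

A branch of order $k$ gives a Jordan block of size $k$, which splits on the scale $\eps^{1/k}$. We use the scaling of Lidskii, Vishik and Lyusternik \cite{MBO}, normalized to preserve the energy flux. Condition (N2) is the usual definiteness condition of Krein's theory \cite{GLR}. The limiting problem can be solved explicitly, and this gives the number $N$.

For the width, we match the two decaying Dirac solutions as far as possible at a real energy. The remaining mismatch is $\eps\br$, where $\br$ is a real vector depending analytically on the structure. A flux identity expresses $\Im\lambda^\star$ through a quadratic form in $\br$, with error $o(|\br|^2)$. Finally, a unique continuation argument shows that $\br$ can be adjusted freely by changing the profile.

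\subsection{Notations}
We write $Tu(x)=u(x+e_1)$, and $\one_\pm$ for the indicator of $\{\pm x_1>0\}$. For $V\in L^\infty(\Omega)$ let $P_V=-\Delta-\lambda_*\rho-V$, with the Neumann condition in the weak sense. Inner products $\langle\cdot,\cdot\rangle$ are linear in the first variable. A linear map is \emph{real} if it commutes with complex conjugation of functions. We put $\lambda=\lambda_*+\eps h$, so that $\rho^\star(\cL^\star-\lambda)=P_V$ with
\begin{equation}\label{eq:V}
V=\one_+V_++\one_-V_-,\qquad V_\pm=\eps(h\rho\pm\lambda w_\pm).
\end{equation}
Estimates are uniform for $h$ in a small fixed disc. Finally, $\hat m=\max_jm_j$.

\section{Preliminaries}
\subsection{Floquet--Bloch theory in weighted spaces}
Let $P(p)$ be $P_0$ acting from the $p$-quasi-periodic $H^1$ functions to the corresponding dual space. After conjugation by $e^{ipx_1}$, this is an entire family of Fredholm operators. By Assumption \ref{as:flat} and the analytic Fredholm theorem, it is invertible outside a discrete $2\pi$-periodic set. Fix $\eta>0$ such that $P(p)$ is invertible for $0<|\Im p|\le\eta$, and set
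\[
\cH_\pm=e^{\mp\eta x_1}H^1(\Omega)\ \subset\ \cH=e^{\eta|x_1|}H^1(\Omega).
\]
The Floquet transform $\hat f(p)=\sum_{n\in\mathbf Z}e^{-inp}T^nf$ shows that $P_0:\cH_\pm\to e^{\mp\eta x_1}H^1(\Omega)^*$ has the bounded inverse
\[
G^\pm f=\frac1{2\pi}\int_{[-\pi,\pi]\pm i\eta}P(p)^{-1}\hat f(p)\,dp .
\]
The operators $G^\pm$ are real and commute with $T$. For small $\|V\|_\infty$, a Neumann series gives inverses $G_V^\pm$ of $P_V$ in the same spaces. Let $X_V=\{u\in\cH:P_Vu=0\}$ and $X=X_0$.

\subsection{Energy flux and solutions for the unperturbed structure}
Let $\chi(x_1)$ be smooth, equal to $0$ far to the left and to $1$ far to the right. Define the Hermitian flux form
\[
[u,v]=-i\int_\Omega\chi'(x_1)\,(\partial_1u\,\overline v-u\,\partial_1\overline v)\,dx .
\]
By Green's formula it is independent of $\chi$ when $P_Vu=P_Vv=0$ with $V$ real. Note that $[u,u]=0$ for real $u$. Define functions $e_{j,l}$ by
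\[
\Big(\frac{c_j\xi^{m_j}}{\mu_j(q_j+\xi)-\lambda_*}\Big)^{1/2}v_j(\cdot;q_j+\xi)=\sum_{l\ge0}\xi^le_{j,l},\qquad e_{j,0}=v_j .
\]

\begin{lemma}\label{lem:basis}
The $e_{j,l}$ with $0\le l<m_j$ form a basis of $X$. On the $j$-th chain, $T=e^{iq_j}e^{i\mathsf N}$, where $\mathsf Ne_{j,l}=e_{j,l-1}$ and $\mathsf Ne_{j,0}=0$. Moreover,
\begin{equation}\label{eq:flux}
[e_{j,l},e_{j',l'}]=c_j\,\delta_{jj'}\,\delta_{l+l',m_j-1}.
\end{equation}
The operator $\mathcal C=G^--G^+$ maps $L^2(Y)$ onto $X$, and $[\mathcal Cf,b]=i\int f\overline b$ for $b\in X$.
\end{lemma}

\begin{proof}
The generating function is $(q_j+\xi)$-quasi-periodic, and its image under $P_0$ is $O(\xi^{m_j})$. So these $e_{j,l}$ lie in $X$, and $T$ acts as stated. They are independent because the $v_j$ are.

The singular part of $P(p)^{-1}$ at $q$ comes from the spectral projections of the branches through $q$, divided by $\mu_j(p)-\lambda_*$. For compactly supported $f\in H^1(\Omega)^*$, the residue theorem therefore gives
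\begin{equation}\label{eq:res}
\mathcal Cf=i\sum_jc_j^{-1}\sum_{l+l'=m_j-1}e_{j,l}\int f\,\overline{e_{j,l'}} .
\end{equation}
If $u\in X$ and $f=P_0(\chi u)$, then $\chi u=G^-f$ and $(\chi-1)u=G^+f$. Thus $u=\mathcal Cf$, and the $e_{j,l}$ span $X$. By unique continuation they are independent on $Y$. Hence the integrals in \eqref{eq:res} take arbitrary values for $f\in L^2(Y)$.

Apply Green's formula to $G^-f=\mathcal Cf+G^+f$ and the polynomially bounded function $b$. Their flux tends to $0$ on the left and to $[\mathcal Cf,b]$ on the right, and the difference is $i\int f\overline b$. Comparison with \eqref{eq:res} gives \eqref{eq:flux}.
\end{proof}

\section{Asymptotic expansions for the perturbed structure}
\subsection{The translation matrices}
For a periodic function $U$, define $B[U]:X\to X$ by $iB[U]a=\mathcal C(\one_YUa)$. Equivalently,
\begin{equation}\label{eq:B}
[B[U]a,b]=\int_YUa\overline b .
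\end{equation}

\begin{proposition}\label{prop:M}
Let $V=\one_+V_++\one_-V_-$ with small periodic $V_\pm$. There are an isomorphism $U_V:X\to X_V$ and operators $M_\pm$ on $X$, holomorphic in $(V_+,V_-)$ and real for real $V$, with the following properties.
\begin{enumerate}
\item $M_\pm=T(I+iB[V_\pm])+O(\|V\|_\infty^2)$, and $M_\pm$ is similar to $T$ on $X_{V_\pm}$.
\item $U_Va$ is square integrable on $\{\pm x_1>0\}$ if and only if $a$ lies in the spectral subspace of $M_\pm$ for $|z|^{\pm1}<1$. It then decays exponentially there.
\item For real $V$, the form $[a,b]_V:=[U_Va,U_Vb]=[a,b]+O(\|V\|_\infty|a||b|)$ is invariant under both $M_+$ and $M_-$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operator $R=G^-\one_++G^+\one_-:e^{\eta|x_1|}L^2\to\cH$ is a bounded right inverse of $P_0$. So $u\in X_V$ if and only if $u-RVu\in X$, and we take $U_V=(I-RV)^{-1}|_X$. Since $V-V_\pm$ is supported in $\{\pm x_1\le0\}$, we can define
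\[
J_\pm a=U_Va-G^\pm_{V_\pm}(V-V_\pm)U_Va\in X_{V_\pm}.
\]
For the same reason $G^\pm(V-V_\pm)=R(V-V_\pm)$. Hence $J_\pm=U_{V_\pm}+O(\|V\|_\infty^2)$, and $J_\pm$ is an isomorphism onto $X_{V_\pm}$. Set $M_\pm=J_\pm^{-1}TJ_\pm$.

From the definition of $R$ we have $TR-RT=T\mathcal C\one_Y$. Since $V_\pm$ is periodic, it follows that
\[
U_{V_\pm}^{-1}TU_{V_\pm}=T(I+\mathcal C\one_YV_\pm U_{V_\pm}),
\]
which proves (1). The norm of $J_\pm a$ on $Y+ne_1$ is comparable to $|M_\pm^na|$, and $U_Va-J_\pm a\in\cH_\pm$. This proves (2). The flux between an element of $\cH$ and one of $\cH_\pm$ tends to zero as $\chi$ is translated to $\pm\infty$. Thus $[a,b]_V=[J_\pm a,J_\pm b]$ for real $V$, and the flux on $X_{V_\pm}$ is $T$-invariant. This proves (3).
\end{proof}

\subsection{Separation of scales}
From now on $V$ is given by \eqref{eq:V}. In Sections 3.2 and 3.3, $w$ is nondegenerate. Define
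\[
\Lambda e_{j,l}=\eps^{(2l+1-m_j)/(2m_j)}e_{j,l},\qquad De_{j,l}=\eps^{1/(2m_j)}e_{j,l}.
\]
Both $\Lambda$ and $\Lambda D$ have condition number $\eps^{1/\hat m-1}$. By \eqref{eq:flux}, $\Lambda$ preserves the flux. For real $h$ we therefore have
\begin{equation}\label{eq:fluxV}
[\Lambda a,\Lambda b]_V=[a,b]+O(\eps^{1/\hat m}|a||b|).
\end{equation}

Fix a block $(q,k)$, and write $A=A_{q,k}$. The subscripts $k$ and $>$ refer to the branches at $q$ of order $k$ and of order greater than $k$. Let $C=\operatorname{diag}(c_j)$ on the former. By (N1), the Schur complements
\[
S_\pm(h)=h\pm A_{kk}-A_{k>}(h\pm A_{>>})^{-1}A_{>k}
\]
are defined for small $h$. They satisfy $S_\pm(0)=\pm S$ with $S$ Hermitian, and
\begin{equation}\label{eq:herg}
\Im\langle S_\pm(h)x,x\rangle\ge\Im h\,|x|^2\qquad(\Im h>0).
\end{equation}
Let $X_{q,k}$ be spanned by the chains with $(q_j,m_j)=(q,k)$. Write its elements as $(a_0,\dots,a_{k-1})$, where $a_l$ lists the coefficients of the $e_{j,l}$. Then $[a,b]=\sum_l\langle Ca_l,b_{k-1-l}\rangle$. Define $K_\pm(h)$ on $X=\bigoplus X_{q,k}$, block by block, by
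\[
K_\pm(h)(a_0,\dots,a_{k-1})=(a_1,\dots,a_{k-1},C^{-1}S_\pm(h)a_0).
\]

\begin{proposition}\label{prop:scale}
There are $Z_\pm=I+o(1)$, holomorphic in $h$, such that
\[
(\Lambda Z_\pm)^{-1}M_\pm\Lambda Z_\pm=\bigoplus_{(q,k)}e^{iq}\Big(I+i\eps^{1/k}\big(K_\pm(h)|_{X_{q,k}}+o(1)\big)\Big).
\]
If also $h\to0$, then $D^{-1}Z_+D$ and $D^{-1}Z_-D$ have a common invertible limit $\mathsf E^{-1}$. The map $\mathsf E$ preserves the sum of the chains at each $q$, and changes only the top coordinates $l=m_j-1$. If $\beta$ lists the top coordinates of $\mathsf Eb$ in $X_{q,k}$, then
\begin{equation}\label{eq:E}
\langle C\beta,x\rangle=\Big[b,\sum_j\hat x_jv_j\Big],\qquad\text{where }\hat x=(x,-A_{>>}^{-1}A_{>k}x).
\end{equation}
\end{proposition}

\begin{proof}
See Appendix A.
\end{proof}

\subsection{The limiting outgoing subspaces}
The characteristic numbers of a block are the eigenvalues of $C^{-1}S$, and $x\mapsto\hat x$ identifies $\ker(S-sC)$ with $\ker(A-s\widehat C_{q,k})$. Let $\cV_s$ be the root spaces. Since $C^{-1}S$ is symmetric for the form $\langle C\cdot,\cdot\rangle$, we have $\dim\cV_s=\dim\cV_{\bar s}$, and $\cV_s$ is $C$-orthogonal to $\cV_{s'}$ unless $s'=\bar s$. A real $s$ is semisimple. Indeed, $(S-sC)y=Cx$ and $(S-sC)x=0$ give $\langle Cx,x\rangle=0$, so $x=0$ by (N2). By (N1), $s\ne0$ if $k\ge2$.

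The eigenvalues of $K_\pm(0)$ on $X_{q,k}$ are the roots of $\zeta^k=\pm s$. The root space of $\zeta$ is
\begin{equation}\label{eq:root}
\{(x,\Xi x,\dots,\Xi^{k-1}x):x\in\cV_s\},
\end{equation}
where $\Xi$ is the $k$-th root of $\pm C^{-1}S|_{\cV_s}$ with spectrum $\{\zeta\}$ given by the functional calculus. For real $\zeta$ we have $\Xi=\zeta$, and the vector in \eqref{eq:root} has flux $k\zeta^{k-1}\langle Cx,x\rangle$.

Call $\zeta$ \emph{outgoing} on the side $\pm$ if $\pm\Im\zeta>0$, or if $\zeta$ is real and this flux has the sign $\pm$. Let $E^0_\pm(h)$ be the sum, over all blocks, of the spectral subspaces of $K_\pm(h)$ for small fixed discs around the outgoing roots. The discs around real roots give its \emph{propagating} part, and the others its \emph{evanescent} part.

\begin{lemma}\label{lem:limit}
For sufficiently small $c$ and $|h|\le c$ the following hold.
\begin{enumerate}
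\item The form $\pm[\cdot,\cdot]$ is positive definite on the propagating part of $E^0_\pm(h)$. If $\Im h>0$, then $K_\pm(h)$ has no real eigenvalue, and $E^0_\pm(h)$ is its spectral subspace for $\pm\Im\zeta>0$.
\item $\dim E_+^0+\dim E_-^0=\dim X$. In holomorphic bases, the determinant of the map $E_+^0(h)\times E_-^0(h)\to X$, $(a_+,a_-)\mapsto a_+-a_-$, has order $N$ at $h=0$ and no zero elsewhere.
\end{enumerate}
Both statements also hold for each block separately, with its own contribution to $N$.
\end{lemma}

\begin{proof}
See Appendix B.
\end{proof}

\section{Bifurcation of the Dirac point under perturbation}
\subsection{Analytic continuation and proof of Theorem \ref{thm:count}}
\emph{Step 1: the outgoing subspaces.} In each block of Proposition \ref{prop:scale}, take the spectral subspace of $K_\pm(h)+o(1)$ for the outgoing discs. Let $E_\pm(h)$ be the image of their sum under $\Lambda Z_\pm$. It is $M_\pm$-invariant and holomorphic in $h$. The Riesz projections give holomorphic bases of $\Lambda^{-1}E_\pm(h)$ that converge uniformly to bases of $E_\pm^0(h)$.

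For $\Im h>0$, $M_\pm$ has no eigenvalue of modulus one, since Bloch eigenvalues at real quasi-momenta are real. Its spectral subspace for $|z|^{\pm1}<1$ is therefore holomorphic on the upper half-disc. By Lemma \ref{lem:limit}(1), this subspace equals $E_\pm(h)$ near $h=ic/2$ when $\delta$ is small. By the identity theorem, the two agree on the whole upper half-disc.

Now let $h$ be real, and write $a\in E_\pm(h)$ as $a^{\rm pr}+a^{\rm ev}$, its propagating and evanescent parts. By \eqref{eq:fluxV}, $\pm[\cdot,\cdot]_V$ is positive definite on the propagating part. So $M_\pm$ is unitary there, while $M_\pm^{\pm n}a^{\rm ev}\to0$. Invariance of the flux gives
\begin{equation}\label{eq:pos}
\pm[a,a]_V=\pm[a^{\rm pr},a^{\rm pr}]_V\ge0,\quad\text{with equality only if }a^{\rm pr}=0 .
\end{equation}
In particular, one of the two media has a bounded Bloch mode at the real energy $\lambda$ exactly when there is a channel.

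\emph{Step 2: the resolvent.} For $f\in L^2_{\rm comp}$ put $\mathcal Af=U_V^{-1}(G_V^--G_V^+)\rho^\star f\in X$. This is a small perturbation of $\mathcal C\rho^\star f$, so $\mathcal A$ maps $L^2(Y)$ onto $X$. The solutions of $(\cL^\star-\lambda)u=f$ in $\cH$ are
\[
u=G_V^+\rho^\star f+U_Va_+=G_V^-\rho^\star f+U_Va_-,\qquad a_+-a_-=\mathcal Af .
\]
For $\Im h>0$, such a $u$ lies in $L^2$ exactly when $a_\pm\in E_\pm(h)$. Since $\cL^\star$ is self-adjoint, it follows that $X=E_+\oplus E_-$ and
\begin{equation}\label{eq:resolvent}
(\cL^\star-\lambda)^{-1}f=G_V^+\rho^\star f+U_V\Pi(h)\mathcal Af,
\end{equation}
where $\Pi$ projects onto $E_+$ along $E_-$. The right side is meromorphic for $|h|<c$. Its poles are those of $\Pi$, because $\mathcal A$ is onto. They are the points where $E_+\cap E_-\ne\{0\}$, since a holomorphic $\Pi$ would be both $I$ and $0$ on the intersection. We call $U_Va$ \emph{outgoing} if $a\in E_+\cap E_-$.

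The \emph{multiplicity} of a pole is the order of the determinant of $E_+\times E_-\to X$. By Lemma \ref{lem:limit}(2) and Hurwitz's theorem there are $N$ poles, and they tend to $h=0$. None has $\Im h>0$. At a real pole, \eqref{eq:pos} shows that an outgoing solution has no propagating part on either side, so it decays exponentially. Conversely, an eigenvalue is a pole by the spectral theorem, and its eigenfunctions decay by Proposition \ref{prop:M}(2). At a non-real pole, self-adjointness excludes $L^2$ solutions.

\emph{Step 3: genericity.} Condition (N1) is open. Given (N1), condition (N2) fails exactly when $Sx=sCx$ and $\langle Cx,x\rangle=0$ for some real $s$ and unit vector $x$. By compactness, (N2) is open as well.

Replacing $w$ by $w+\vartheta\rho/\lambda_*$ replaces $A_{q,k}$ by $A_{q,k}+\vartheta$. So (N1) fails for only finitely many $\vartheta$. The eigenvalues of $A_{q,k}-s\widehat C_{q,k}$ are real-analytic functions of $s\in\R$. On each eigenspace, their slopes are the eigenvalues of the form $-\widehat C_{q,k}$ \cite[Chapter II]{Kato}. If (N2) fails, then $-\vartheta$ is a critical value of one of these functions, or the value at a crossing of two distinct ones. There are only countably many such values. This proves density.\qed

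\begin{remark}\label{rem:branch}
Suppose a simple branch of order two has $a_j=0$. The right medium then has a quadratic band edge at $\lambda_*+o(\eps)$, where the multiplier of its decaying mode has a square-root singularity. For $\Im h>0$ this multiplier is $\operatorname{tr}(M_+Q\Pi)$, where $Q$ is the Riesz projection of $M_+$ near $e^{iq_j}$. Formula \eqref{eq:resolvent} still holds for $\Im h>0$, with the decaying subspaces. Hence the resolvent has no meromorphic continuation to $\mathcal I_\eps$, for any fixed $c$ and small $\delta$.
\end{remark}

\subsection{The mismatch of the decaying Dirac solutions}
This section uses only Assumption \ref{as:dirac}. Let $\tau=e^{ip_*}$ and $X_D=\operatorname{span}\{\Phi,\overline\Phi\}$. Let $X_F$ be spanned by the chains of the folds, and let $\Pi_F$ project onto $X_F$ along $X_D$. These two spaces are flux-orthogonal and invariant under conjugation. The compression of $B[\lambda_*w]$ to $X_D$ is
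\[
\mathsf K=\frac1\alpha\begin{pmatrix}d&\bar t\\-t&-d\end{pmatrix},\qquad\text{and}\qquad\mathsf K\phi=i\kappa\phi,\quad\int_Y\rho\phi^2=1 .
\]
The operator $i\mathsf K$ is real. We can thus choose a real $\psi$ with $\mathsf K\psi=-i\kappa\psi$ and $[\psi,\phi]=-i$.

The operator $M_\pm$ is analytic in $(h,\eps,w_+,w_-)$ and equals $T$ at $\eps=0$. Its spectral subspace near $\tau$ is therefore a graph $\{a+\eps L_\pm a:a\in X_D\}$, with $L_\pm:X_D\to X_F$ analytic. In the coordinate $a$, $M_\pm$ acts on it as $\tau(I+i\eps\widetilde K_\pm)$, with $\widetilde K_\pm$ analytic. At $\eps=0$, Proposition \ref{prop:M}(1) gives, for $a,b\in X_D$,
\begin{equation}\label{eq:first}
\begin{aligned}
[\widetilde K_\pm a,b]&=\int_Y(h\rho\pm\lambda_*w_\pm)a\overline b,\\
(I-\tau T^{-1})L_\pm a&=-i\Pi_FB[h\rho\pm\lambda_*w_\pm]a .
\end{aligned}
\end{equation}
The simple eigenvalue of $\widetilde K_\pm$ near $\pm i\kappa$ yields an eigenvector of $M_\pm$,
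\[
\phi_\pm=\phi+\sigma_\pm\psi+\eps r_\pm,\qquad r_\pm\in X_F .
\]
Here $\sigma_\pm$ and $r_\pm$ are analytic, and real for real parameters. For $\eps>0$, $U_V\phi_\pm$ decays exponentially as $x_1\to\pm\infty$. Put $\sigma=\sigma_+-\sigma_-$ and $r=r_+-r_-$.

At $\delta=0$, take the flux of the eigenvalue equation of $\widetilde K_\pm$ with $\phi$. This gives $h\mp\kappa\sigma_\pm=\pm\kappa\sigma_\pm+O(h^2)$, and so
\begin{equation}\label{eq:sigma}
\sigma|_{\delta=0}=h/\kappa+O(h^2).
\end{equation}
Thus $\sigma$ has a real zero $h_1=O(\delta)$, analytic in $(\eps,w_+,w_-)$. Define the \emph{mismatch}
\[
\br=\br(\eps,w_+,w_-):=r|_{h=h_1}.
\]
It is a real-analytic function with values in $X_F^{\R}$, the space of real elements of $X_F$. By \eqref{eq:first},
\begin{equation}\label{eq:r0}
\br(0,w,w)=-2i\lambda_*(I-\tau T^{-1})^{-1}\Pi_FB[w]\phi .
\end{equation}
If $\br=0$ and $\eps>0$, then $\phi_+=\phi_-$ at $h=h_1$. In that case $\lambda_*+\eps h_1$ is an eigenvalue with an exponentially decaying eigenfunction.

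\begin{lemma}\label{lem:onto}
The map $w'\mapsto i\Pi_FB[w']\phi$ sends $\cW_0$ onto $X_F^{\R}$. If $\Omega$, $\rho$ and $w$ are even in $x_1$, it is already onto on the even profiles in $\cW_0$.
\end{lemma}

\begin{proof}
See Appendix C.
\end{proof}

\subsection{Proof of Theorem \ref{thm:width}}
We prove the stronger formula
\begin{equation}\label{eq:strong}
\Im\lambda^\star=-\frac\kappa2\,\eps^{2+1/m}\Big(\sum_{(q,s,v)}|s|^{1/m-1}\,|[\br,v]|^2+o(|\br|^2)\Big),
\end{equation}
where the sum runs over the channels of order $m$. Since $T$ preserves the flux and $Tv=e^{iq}v$, equations \eqref{eq:B} and \eqref{eq:r0} give
\[
[\br,v]=\frac{-2i\lambda_*}{1-e^{i(p_*-q)}}\int_Yw\phi\overline v+O(\delta).
\]
Hence \eqref{eq:strong} implies \eqref{eq:width}.

\emph{Step 1: a scalar equation.} Write $E_\pm=\C\phi_\pm\oplus F_\pm$, where $F_\pm$ comes from the fold blocks. We seek $f_\pm\in F_\pm$ and scalars $\xi,\Theta$ such that
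\begin{equation}\label{eq:driven}
a_+-a_-=\Theta\psi,\qquad a_+=\phi_++f_+,\quad a_-=\xi\phi_-+f_- .
\end{equation}
Put $g_\pm=\Pi_Ff_\pm$ and $|g|=|g_+|+|g_-|$. Since $M_\pm=T+O(\eps)$, we have $f_\pm=g_\pm+O(\eps|g|)$. The components of \eqref{eq:driven} along $X_F$, $\phi$ and $\psi$ read
\[
g_+-g_-=-\eps r+\eps(\xi-1)r_-,\qquad\xi-1=O(\eps|g|),\qquad\Theta=\sigma+O(\eps|g|),
\]
where the $O$-terms are linear in $(g_+,g_-)$.

As $N=1$, the limiting outgoing subspaces are complementary in every fold block. Since $\Pi_F$ commutes with $\Lambda$, we get $X_F=\Pi_FF_+\oplus\Pi_FF_-$, with projections of norm $O(\eps^{1/\hat m-1})$. Let $\nu=\eps^{1+1/\hat m}$. By a Neumann series the system has a unique solution, holomorphic in $h$, and
\begin{equation}\label{eq:est}
f_\pm=O(\eps^{1/\hat m}|r|),\qquad f_+-f_-=-\eps r+O(\nu|r|),\qquad\Theta=\sigma+O(\nu|r|).
\end{equation}
By \eqref{eq:sigma} and Rouch\'e's theorem, $\Theta$ has a zero $h^\star=h_1+O(\nu)$. There $a_+=a_-\ne0$, so $\lambda^\star=\lambda_*+\eps h^\star=\lambda_*+O(\eps\delta)$.

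\emph{Step 2: the flux identity.} Cauchy's estimate gives $\Theta'(h)=\kappa^{-1}+o(1)$ for $h=o(1)$. Since $\Theta(h_1)=O(\nu|\br|)$, there is a real $h_2=h_1+O(\nu|\br|)$ with $\Re\Theta(h_2)=0$. Note that $r(h_2)=\br+O(\nu|\br|)$. From now on $h=h_2$.

We have $[\psi,\psi]_V=0$ because $U_V\psi$ is real, and $[\psi,a_+]_V=-i+o(1)$. By \eqref{eq:driven},
\[
\mathcal F:=[a_+,a_+]_V-[a_-,a_-]_V=2\Re\big(\Theta[\psi,a_+]_V\big)=(2+o(1))\Im\Theta(h_2).
\]
Also $h^\star-h_2=-(\kappa+o(1))\Theta(h_2)$, and $\Theta(h_2)$ is purely imaginary. Therefore
\begin{equation}\label{eq:F}
\Im\lambda^\star=-\Big(\frac\kappa2+o(1)\Big)\eps\,\mathcal F .
\end{equation}
By \eqref{eq:pos}, only the propagating parts of $f_\pm$ contribute to $\mathcal F$. If there is no channel, then $\mathcal F=0$.

\emph{Step 3: the radiated flux.} Write $f_\pm=\eps^{1/2}\Lambda Z_\pm Dz_\pm$. The matrix $\eps^{1/2}(\Lambda D)^{-1}$ multiplies the coordinate $(j,l)$ by $\eps^{(m_j-1-l)/m_j}$. So \eqref{eq:est} gives
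\[
D^{-1}Z_+Dz_+-D^{-1}Z_-Dz_-=-\br^{\rm top}+o(|\br|),
\]
where $\br^{\rm top}$ retains only the top coordinates of $\br$. The vectors $z_\pm$ lie in subspaces that converge to the complementary subspaces $E_\pm^0(0)\cap X_F$. By Proposition \ref{prop:scale},
\[
z_\pm=z_\pm^0+o(|\br|),\qquad z^0_+-z^0_-=-\mathsf E\br^{\rm top},\qquad z_\pm^0\in E^0_\pm(0)\cap X_F .
\]
The factor $\eps^{1/2}D$ multiplies the flux in a block of order $k$ by $\eps^{1+1/k}$. Propagating parts occur only for $k\le m$. By \eqref{eq:fluxV}, \eqref{eq:pos} and $Z_\pm=I+o(1)$, we obtain $\mathcal F=\eps^{1+1/m}(\mathcal Q+o(|\br|^2))$. Here $\mathcal Q$ is the sum of the absolute fluxes of the propagating parts of $z_\pm^0$ in the blocks of order $m$.

In such a block $\mathsf E\br^{\rm top}=(0,\dots,0,\beta)$. Consider a channel $(q,s,v)$ with vector $x\in\cV_s$, so that $|\langle Cx,x\rangle|=1$. By $C$-orthogonality and \eqref{eq:E}, the coefficient of $x$ in $\beta$ has modulus $|\langle C\beta,x\rangle|=|[\br,v]|$.

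The outgoing roots for $s$ on the two sides are $m$ solutions $\zeta_1,\dots,\zeta_m$ of $\zeta^{2m}=s^2$. Exactly one, say $\zeta_1$, is real, and each non-real conjugate pair supplies one. Hence
\[
\prod_{l=2}^m|\zeta_1-\zeta_l|^2=|s|^{2-2/m}\prod_{l=1}^{m-1}|1-e^{i\pi l/m}|^2=m|s|^{2-2/m}.
\]
Lagrange interpolation gives
\[
(0,\dots,0,1)=\sum_{n=1}^m\frac{(1,\zeta_n,\dots,\zeta_n^{m-1})}{\prod_{l\ne n}(\zeta_n-\zeta_l)} .
\]
The vector $(x,\zeta_1x,\dots,\zeta_1^{m-1}x)$ has absolute flux $m|s|^{1-1/m}$. So the channel contributes $|s|^{1/m-1}|[\br,v]|^2$ to $\mathcal Q$. Different channels are flux-orthogonal, and \eqref{eq:strong} follows from \eqref{eq:F}.\qed

\subsection{Proof of Theorem \ref{thm:both}}
\emph{Part (1).} Under a small change of $w$, a characteristic number close to a real one has an eigenvector with $\langle Cx,x\rangle\ne0$, and so is real. Thus $N$ and $m$ are locally constant, and the set in question is open. The uniformity of \eqref{eq:width} in $w_\pm$ shows that $\gamma$ is continuous on it.

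Suppose $\gamma$ vanishes on an open set, and fix a block containing a channel of order $m$. On a smaller open set, its number of distinct real characteristic numbers is constant. There we can choose a channel $(q,s,v)$, with vector $\hat x$, that depends smoothly on $w$.

The vector $g=(\int_Yw\phi\overline{v_j})_j$ is orthogonal to $\ker(A-s\widehat C)$. So at a fixed profile, $g=(A-s\widehat C)y$ for some $y$ with $\langle\widehat Cy,\hat x\rangle=0$. Differentiate $\langle g,\hat x\rangle=0$ and $(A-s\widehat C)\hat x=0$ in a direction $\dot w$. This gives $\langle\dot g-\dot Ay,\hat x\rangle=0$, that is,
\[
\int_Y\dot w\,(\phi-u)\overline v+\int_Yw\dot\phi\,\overline v=0,\qquad u=\lambda_*\sum_jy_jv_j\in X_F .
\]
We have $\int_Yw\phi^2=0$ identically, and $\lambda_*\int_Yw\psi\phi=[\mathsf K\psi,\phi]\ne0$. So the $\psi$-component of $\dot\phi$ is a fixed multiple of $\int_Y\dot w\phi^2$. Its $\phi$-component does not contribute, because $\int_Yw\phi\overline v=0$. Since $\dot w$ is arbitrary, $\overline v(\phi-u)$ is a constant multiple of $\phi^2$ on $Y$. By Lemma \ref{lem:prod} below, $\overline v$ is a multiple of $\phi$. This contradicts $\overline v\in X_F\setminus\{0\}$.

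If the folds are simple, the functions $v$ do not depend on $w$. By Lemma \ref{lem:onto}, $\int_Yw'\phi\overline v$ is a nonzero linear function of $w'\in\cW_0$. This gives the second assertion.

\emph{Part (2).} By \eqref{eq:r0} and Lemma \ref{lem:onto}, the map $w'\mapsto\br(0,w',w')$ is affine and surjective from $w+\cW_0$ to $X_F^{\R}$. Choose a zero $w_0$, and apply Section 4.2 at $w_0$. The analytic implicit function theorem gives a curve $w_\eps\in w+\cW_0$ with $\br(\eps,w_\eps,w_\eps)=0$. Along it $h_1=O(\eps)$, which proves (2).

\emph{Part (3).} Now $m=1$, and the channels give a basis of the $J$-dimensional space $X_F$. The sum in \eqref{eq:strong} is therefore a positive definite quadratic form in $\br$. In particular, $\lambda^\star$ is real if and only if $\br=0$. Along an analytic family, $\br$ either vanishes identically or has a finite order $k\ge0$ at $\eps=0$. The second case gives $\ell=3+2k$.

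To attain a given $k\ge1$, solve $\br(\eps,w_\eps,w_\eps)=\eps^kb$ as in Part (2), with a fixed $b\in X_F^{\R}\setminus\{0\}$. Part (1) gives $k=0$. Finally, if $\gamma=0$ at $w$, then $\br(0,w,w)=0$, and $w'\mapsto\br(\eps,w',w')$ is a submersion near $w$ for small $\eps$. Its zero set is the required manifold.\qed

\appendix
\section{Proof of Proposition \ref{prop:scale}}
\begin{lemma}\label{lem:graded}
Let $H=H^0+o(1)$ be a block matrix, and assume that the proper leading principal block submatrices of $H^0$ are invertible. Let $D=\bigoplus_id_iI$ with $d_i>0$ and $d_{i+1}/d_i\to0$. With $<$ denoting the block indices smaller than $i$, set
\[
H^{(i)}=H^0_{ii}-H^0_{i<}(H^0_{<<})^{-1}H^0_{<i},\qquad(\mathsf Eb)_i=b_i-H^0_{i<}(H^0_{<<})^{-1}b_< .
\]
Then there is $Z=I+o(1)$ with $Z^{-1}DHDZ=\bigoplus_id_i^2(H^{(i)}+o(1))$ and $D^{-1}ZD\to\mathsf E^{-1}$. The construction preserves holomorphic dependence on a parameter and locally uniform convergence.
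\end{lemma}

\begin{proof}
Normalize $d_1=1$, and split off the first block, so that $D=I\oplus D'$. Then $DHD\to H^0_{11}\oplus0$. The Riesz projections give invariant graphs $\{(x,L'x)\}$ and $\{(Ly,y)\}$ with $L,L'\to0$. Invariance means
\begin{align*}
D'(H_{21}+H_{22}D'L')&=L'(H_{11}+H_{12}D'L'),\\
H_{11}L+H_{12}D'&=LD'(H_{21}L+H_{22}D').
\end{align*}
Hence $L'=D'(H_{21}H_{11}^{-1}+o(1))$ and $L=(-H_{11}^{-1}H_{12}+o(1))D'$. On the first graph the matrix acts as $H_{11}+o(1)$. On the second it acts as $D'(H_{22}-H_{21}H_{11}^{-1}H_{12}+o(1))D'$. Moreover,
\[
D^{-1}\begin{pmatrix}I&L\\L'&I\end{pmatrix}D\to\begin{pmatrix}I&0\\H^0_{21}(H^0_{11})^{-1}&I\end{pmatrix},
\]
which inverts the first step of block Gaussian elimination. Since $H^{(i)}$ and $\mathsf E$ are the results of the full elimination, induction completes the proof.
\end{proof}

Since $M_\pm=T+O(\eps)$, its spectral subspace near $e^{iq}$ is a graph of slope $O(\eps)$ over the chains at $q$. So a similarity $I+O(\eps)$ separates the different $q$. This similarity remains $I+o(1)$ after conjugation by $\Lambda$ or by $\Lambda D$. By Proposition \ref{prop:M}(1), the part at $q$ is $e^{iq}(I+i\mathcal K)$ with
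\[
\mathcal K=-i(e^{i\mathsf N}-I)+\eps e^{i\mathsf N}(B_q+o(1)),
\]
where $B_q$ is the compression of $B[h\rho\pm\lambda_*w]$.

Write $\Lambda^{-1}\mathcal K\Lambda=DHD$. As $\Lambda^{-1}\mathsf N\Lambda=D\mathsf ND$, the first term of $\mathcal K$ contributes $\mathsf N+o(1)$ to $H$. In the second term, the entry of $e^{i\mathsf N}(B_q+o(1))$ in row $(j,l)$ and column $(j',l')$ enters $H$ with the factor $\eps^{1-(l+1)/m_j+l'/m_{j'}}$. This factor tends to zero unless $l=m_j-1$ and $l'=0$. By \eqref{eq:flux} and \eqref{eq:B}, $H=H^0+o(1)$, where
\[
(H^0a)_{j,l}=a_{j,l+1}\quad(l<m_j-1),\qquad
(H^0a)_{j,m_j-1}=c_j^{-1}\sum_{j'}(h\pm A)_{jj'}a_{j',0},
\]
and $A$ is now indexed by all branches at $q$.

Order the blocks by decreasing $k$. Lemma \ref{lem:graded} applies by (N1), and its Schur complements are the blocks of $K_\pm(h)$. At $h=0$, the elimination changes only top coordinates. If $b'_j=c_jb_{j,m_j-1}$, it gives
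\[
C\beta=b'_k-A_{k>}A_{>>}^{-1}b'_>
\]
for both signs. Since $b_j'=[b,v_j]$, this is \eqref{eq:E}.\qed

\section{Proof of Lemma \ref{lem:limit}}
It suffices to consider one block.

\emph{Step 1.} The matrix $K_\pm(0)$ is symmetric for the flux, so its eigenspaces for distinct real roots are flux-orthogonal. Definiteness thus holds at $h=0$, and for small $h$ by continuity.

Let $\Im h>0$, and let $\zeta$ be an eigenvalue of $K_\pm(h)$ near a real root $\zeta_0$. Then $\zeta^kCx=S_\pm(h)x$ for a unit vector $x$ close to $\cV_s$. By \eqref{eq:herg}, $\Im(\zeta^k)\langle Cx,x\rangle>0$. So $\Im\zeta$ has the sign of $\zeta_0^{k-1}\langle Cx,x\rangle$. This proves (1).

\emph{Step 2.} Let $n(s)$ be the number of outgoing roots for $s$ on the two sides together. If $k$ is even, each pair $\zeta,-\zeta$ contains one outgoing root, so $n(s)=k$.

If $k$ is odd, $\zeta\mapsto-\zeta$ exchanges the sides. It preserves the outgoing property for non-real roots and reverses it for real roots. Hence $n(s)=k$ for real $s$. For non-real $s$ we get $n(s)=2\,\#\{\zeta:\zeta^k=s,\ \Im\zeta>0\}$, so that $\{n(s),n(\bar s)\}=\{k-1,k+1\}$. This proves the dimension formula.

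The outgoing roots for a given $s$ are distinct, and the matrices $\Xi$ in \eqref{eq:root} are simultaneously triangular. By the Vandermonde determinant, their root spaces span a space of dimension $\min(n(s),k)\dim\cV_s$. Summing over $s$ gives $\dim(E_+^0(0)\cap E_-^0(0))=N$.

\emph{Step 3.} Let $\Im h>0$, $a\in E^0_\pm(h)$ and $a(y)=e^{iyK_\pm(h)}a$. By \eqref{eq:herg},
\[
\frac d{dy}[a(y),a(y)]=-2\Im\langle S_\pm(h)a_0(y),a_0(y)\rangle\le-2\Im h\,|a_0(y)|^2 .
\]
Since $a_l=(-i\partial_y)^la_0$, compactness shows that the integrals of $|a_0|^2$ over $(0,1)$ and over $(-1,0)$ are each at least $c_1|a|^2$, with $c_1>0$ independent of $h$. As $a(y)\to0$ for $y\to\pm\infty$, we get $\pm[a,a]\ge2c_1\Im h\,|a|^2$. For $a_\pm\in E_\pm^0(h)$ it follows that
\[
2c_1\Im h\,(|a_+|^2+|a_-|^2)\le[a_+,a_+]-[a_-,a_-]\le c_2|a_+-a_-|\,(|a_+|+|a_-|).
\]
So the map in (2) has an inverse of norm $O(1/\Im h)$. Its local Smith form at $h=0$ therefore has only the diagonal entries $1$ and $h$. The order of its determinant equals the dimension of its kernel at $h=0$, which is $N$. Decreasing $c$ removes any other zeros.\qed

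\section{Proof of Lemma \ref{lem:onto}}
We use two standard facts about solutions of $P_0u=0$. They belong to $W^{2,p}_{\rm loc}(\overline\Omega)$ for all $p<\infty$, and hence to $C^1(\overline\Omega)$ \cite[Chapter 2]{Gr}. A solution that vanishes on a boundary arc is zero. Indeed, its Cauchy data vanish there, so one can extend it by zero and apply unique continuation \cite[Section 17.2]{Ho}.

\begin{lemma}\label{lem:prod}
Let $u_1,\dots,u_4$ be nonzero solutions of $P_0u=0$, and suppose $u_1u_2=\beta u_3u_4$ on $Y$ with $\beta\in\C$. Then $\beta\ne0$, and $u_1$ is a multiple of $u_3$ or of $u_4$.
\end{lemma}

\begin{proof}
Choose an arc of $\partial\Omega\cap\{0<x_1<1\}$ on which none of the four functions vanishes. This shows $\beta\ne0$. Applying $\Delta$ to the identity gives $\nabla u_1\cdot\nabla u_2=\beta\nabla u_3\cdot\nabla u_4$ in $Y$, and by continuity on the arc.

The normal derivatives vanish there. So the tangential logarithmic derivatives $\ell_i$ of the $u_i$ satisfy $\ell_1\ell_2=\ell_3\ell_4$, as well as $\ell_1+\ell_2=\ell_3+\ell_4$. Thus $(\ell_1-\ell_3)(\ell_1-\ell_4)=0$. On a subarc one factor vanishes identically, say the first. Then $u_1/u_3$ is constant on that subarc, and unique continuation gives the claim.
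\end{proof}

Suppose the map in Lemma \ref{lem:onto} is not onto. The flux is nondegenerate on $X_F$, so by \eqref{eq:B} there is a real $v\in X_F\setminus\{0\}$ with $\int_Yw'\phi v=0$ for all $w'\in\cW_0$. The space $\cW_0$ is the annihilator of $\phi^2$, $\phi\psi$ and $\psi^2$. So $\phi v$ is a linear combination of these functions on $Y$, and
\begin{equation}\label{eq:rel}
\phi\,(v-a)=\psi u\quad\text{on }Y,\qquad\text{for some }a\in X_D,\ u\in X .
\end{equation}

In the even case, let $\mathcal Pf(x)=f(1-x_1,x_2)$. This reflection preserves $Y$, $X$, $X_D$ and all even profiles, and it reverses the flux. So $\mathcal P\mathsf K\mathcal P=-\mathsf K$, and $\mathcal P\phi$ is a multiple of $\psi$. Testing only with even profiles, we find that $\phi v+\mathcal P\phi\,\mathcal Pv$ is a combination of $\phi^2$, $\phi\psi$ and $\psi^2$ on $Y$. This again gives \eqref{eq:rel}.

Since $v-a\ne0$, Lemma \ref{lem:prod} shows that $u\ne0$ and that $\phi$ is a multiple of $\psi$ or of $u$. The first is impossible. In the second case, \eqref{eq:rel} and unique continuation make $v-a$ a multiple of $\psi$. Then $v\in X_D$, a contradiction.\qed

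\end{document}
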